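# Regular equivariant surfaces for Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Hitchin representation into $\mathsf{PSL}(n,\mathbb R)$ preserves a real analytic embedded plane in the symmetric space on which all nonzero tangent vectors and all chords are regular. The plane comes from the unique positive equivariant solution of a linear equation $\Delta Q=\kappa Q$ on a hyperbolic surface. It can be chosen equivariantly for the mapping class group and compatibly with finite covers.

The proof has two steps. We first write $Q$ as a Poisson integral over the limit curve. We then bound the coranks of its derivatives and differences by an oscillation theorem for convex curves.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least two, with fundamental group $\Gamma$. A representation $\rho:\Gamma\to\mathsf{PSL}(n,\mathbb R)$ is *Fuchsian* if it is the holonomy of a hyperbolic structure on $S$ composed with the irreducible representation of $\mathsf{PSL}(2,\mathbb R)$. It is *Hitchin* if it can be deformed to a Fuchsian one [Hi]. Denote by $\mathbb X_n$ the Riemannian symmetric space of $\mathsf{PSL}(n,\mathbb R)$.

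A basic problem in higher Teichmüller theory is to attach to such a representation a preferred invariant surface in $\mathbb X_n$, and to understand its geometry. Labourie proposed to use minimal surfaces, proved that they exist, and conjectured that they are unique [La2]. Alessandrini and Collier extended the conjecture to maximal representations [AC]. Uniqueness holds in rank two [Lo, La3, AC, CTT], and it fails in higher rank by work of Marković [Ma] and Sagman–Smillie [SS].

The geometry of these surfaces is also difficult to control. Recall that a tangent vector to $\mathbb X_n$ is *regular* if it lies in the interior of a Weyl chamber. Two points are *in regular position* if the segment joining them has regular velocity. Hitchin representations are Anosov [La1], so two distant points of any equivariant surface are in regular position. The Anosov property gives no information at bounded distance, and none on tangent vectors.

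Equivariant immersions with regular tangent vectors were studied by Davalo [Da] in connection with domains of discontinuity. Such immersions are available near the Fuchsian locus and for certain cyclic Higgs bundles, see [BDL]. Our main result produces them for every Hitchin representation, with regularity at all scales. We write $d_1,\dots,d_{n-1}$ for the simple roots of the vector valued distance on $\mathbb X_n$.

**Theorem 1.** *Let $n\ge2$, let $\rho:\Gamma\to\mathsf{PSL}(n,\mathbb R)$ be a Hitchin representation, and let $\Sigma=\Gamma\backslash\mathbb H^2$ be a hyperbolic structure on $S$. There is a $\rho$-equivariant, proper, real analytic embedding $f:\mathbb H^2\to\mathbb X_n$ such that*

1. *every nonzero tangent vector to $f(\mathbb H^2)$ is regular,*
2. *any two distinct points of $f(\mathbb H^2)$ are in regular position.*

*Moreover, there is $\varepsilon>0$ such that*
$$d_k\big(f(z),f(z')\big)\ \ge\ \varepsilon\, d_{\mathbb H^2}(z,z')\qquad\text{for all } z,z'\in\mathbb H^2 \text{ and } 1\le k\le n-1 .$$

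Dai and Li conjectured that the minimal surfaces of Hitchin representations are nowhere tangent to a flat [DL]. The surfaces of Theorem 1 have this property.

**Corollary 2.** *The sectional curvature of $\mathbb X_n$ on the tangent planes of $f(\mathbb H^2)$ is bounded above by a negative constant.*

**Remark 1.1.** The inequality of Theorem 1 is the Anosov inequality with no additive constant. For any dominated splitting, such constants can be removed by an adapted metric on the phase space of the flow [Go], which here is $T^1\Sigma$. The metric given by $f$ lives on $\Sigma$ itself, so one inner product serves all directions through a point.

### 1.1. Positive eigenmaps

We view $\mathbb X_n$ as the space of rays in the cone of positive definite elements of $\mathrm{Sym}^2\mathbb R^n$. Let $\Delta=\operatorname{div}\operatorname{grad}$ be the Laplacian of $\mathbb H^2$. A *positive eigenmap* for $(\Sigma,\rho)$ is a smooth $\rho$-equivariant map $Q:\mathbb H^2\to\mathrm{Sym}^2\mathbb R^n$, positive definite at every point, such that
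$$\Delta Q=\kappa\,Q$$
for some constant $\kappa$. This linear equation takes the place of the harmonic map equation.

**Theorem 3.** *For every Hitchin representation $\rho$ and every $\Sigma$ there is a positive eigenmap $Q$, unique up to a positive scalar. Its eigenvalue satisfies $\kappa\ge n(n-1)$, with equality if and only if $\rho$ is the Fuchsian representation of $\Sigma$.*

The map in Theorem 1 is $f=[Q]$. Its first property is the case $k=1$ of a statement about derivatives of every order up to $n-1$. Let $O_k(z)\subset\mathrm{Sym}^2\mathbb R^n$ be the span of the derivatives of $Q$ at $z$ of order at most $k$.

**Theorem 4.** *Let $Q$ be the positive eigenmap of a Hitchin representation. For all $z\in\mathbb H^2$ and $0\le k\le n-1$, the space $O_k(z)$ has dimension $2k+1$, and each of its nonzero elements has corank at most $k$.*

The ingredients are classical. Existence in Theorem 3 is a matrix valued Patterson–Sullivan construction, for which we use Ledrappier's theorem [Le]. Relations between twisted Laplacians and critical exponents were studied by Naud and Spilioti [NS]. The counting of zeros in Section 3 follows the method of Gantmacher–Krein [GK] and the theory of Chebyshev systems [KS]. What makes the two fit together is that a first derivative of $Q$, or a difference of two of its values, is an integral over the limit curve against a weight with at most two sign changes.

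### 1.2. Mapping class group equivariance

Theorem 1 depends on $\Sigma$. To remove this choice, let $\Lambda_\rho(\Sigma)$ be the top Lyapunov exponent of $\rho$ over the geodesic flow of $\Sigma$, with respect to the Liouville measure. Known results imply that $\Lambda_\rho$ has a unique minimum $\Sigma_\rho$ on Teichmüller space, as we recall in Section 6.

**Corollary 5.** *Assigning to $\rho$ the surface of Theorem 1 for $(\Sigma_\rho,\rho)$ is equivariant for conjugation and for the mapping class group. It is also compatible with restriction to finite index subgroups of $\Gamma$.*

**Remark 1.2.** This carries out only part of the program of [La2, AC]. It gives a preferred surface in every rank, with strong control on its geometry. It does not give a parameterization by holomorphic differentials or a complex structure on the character variety. The surface is not claimed to be minimal. The proof uses convexity of the limit curve in projective space, and we do not treat other symmetric spaces or maximal representations which are not Hitchin.

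### 1.3. Organization of the paper

Section 2 fixes notation and recalls the facts we need on Hitchin representations. In Section 3 we prove the oscillation theorem. Positive eigenmaps are constructed in Section 4. Theorems 1 and 4 are proved in Section 5, and the preferred hyperbolic structure is discussed in Section 6.

## 2. Symmetric spaces and Hitchin representations

In this section we translate regularity into linear algebra and state the results used later.

### 2.1. Regularity

Put $V=\mathbb R^n$ and regard elements of $\mathrm{Sym}^2V$ as symmetric bilinear forms on $V^*$. The group $\mathsf{PSL}(n,\mathbb R)$ acts linearly on $\mathrm{Sym}^2V$.

Let $Q,Q'$ be positive definite, and let $t_1\ge\dots\ge t_n>0$ be the eigenvalues of $Q'$ relative to $Q$. Then
$$d_k([Q],[Q'])=\tfrac12\log(t_k/t_{k+1}).$$
The multiplicity of $t$ as an eigenvalue is the corank of $Q'-tQ$. Thus:

- $[Q]$ and $[Q']$ are in regular position if and only if $Q'-tQ$ has corank at most one for all $t\in\mathbb R$;
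- the tangent vector at $[Q]$ represented by $\dot Q$ is regular if and only if $\dot Q-tQ$ has corank at most one for all $t\in\mathbb R$.

A regular tangent vector is nonzero, since $n\ge2$.

### 2.2. Limit curves

We use the disc model of $\mathbb H^2$, and identify $\partial\Gamma$ with the unit circle $S^1$ by means of $\Sigma$. For $\gamma\ne1$, let $\gamma^+\in S^1$ be its attracting fixed point. Let $\lambda_1(\gamma)\geq\dots\geq\lambda_n(\gamma)$ be the logarithms of the moduli of the eigenvalues of $\rho(\gamma)$.

A continuous curve $\xi:S^1\to\mathbb P(V)$ is *convex* if the images of any $n$ distinct points span $V$.

**Theorem 2.1** (Labourie [La1]). *A Hitchin representation $\rho$ is irreducible and Borel Anosov. It has a Hölder continuous, equivariant, convex curve $\xi:S^1\to\mathbb P(V)$, and $\xi(\gamma^+)$ is the attracting line of $\rho(\gamma)$.*

We use the Anosov property only in the following form [GGKW]. For each $o\in\mathbb X_n$ there are $a,b>0$ such that
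$$d_k(o,\rho(\gamma)o)\ge a\,d_{\mathbb H^2}(0,\gamma 0)-b\qquad\text{for all }\gamma\in\Gamma\text{ and all }k. \tag{2.1}$$

### 2.3. Conformal measures

For a Hölder function $F$ on $T^1\Sigma$, the pressure is
$$\mathcal P(F)=\sup_m\Big(h(m)+\int F\,dm\Big).$$
Here $m$ ranges over probability measures invariant under the geodesic flow, and $h$ is the entropy. The supremum is attained at a unique measure, which has full support. If two functions have the same maximizing measure and the same pressure, then they have the same periods.

A *Hölder cocycle* is a function $\beta:\Gamma\times S^1\to\mathbb R$, Hölder in the second variable, with $\beta(\gamma\eta,y)=\beta(\gamma,\eta y)+\beta(\eta,y)$. For a measure $\nu$ on $S^1$, we write $\gamma^*\nu(A)=\nu(\gamma A)$.

**Theorem 2.2** (Ledrappier [Le]). *For every Hölder cocycle $\beta$ there is a Hölder function $F_\beta$ on $T^1\Sigma$ whose integral along the closed geodesic of $\gamma$ is $\beta(\gamma,\gamma^+)$. If $\mathcal P(F_\beta)=0$, there is a probability measure $\nu$ on $S^1$ such that*
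$$\frac{d\gamma^*\nu}{d\nu}(y)=e^{\beta(\gamma,y)}\qquad\text{for all }\gamma\in\Gamma .$$

Such a measure has full support, because $\Gamma$ acts minimally on $S^1$.

For a Hitchin representation there are Hölder functions $F_1,\dots,F_n$ on $T^1\Sigma$ with periods $\lambda_1,\dots,\lambda_n$. The following result says that each simple root has entropy one.

**Theorem 2.3** (Potrie–Sambarino [PS]). *For $1\le k\le n-1$, we have $\mathcal P(F_{k+1}-F_k)=0$.*

## 3. An oscillation theorem for convex curves

In this section $\xi:S^1\to\mathbb P(V)$ is an arbitrary convex curve. No group action is involved.

### 3.1. Counting zeros

Fix a Euclidean norm on $V$, and lift $\xi$ to a continuous curve of unit vectors $\hat\xi:\mathbb R\to V$. Then $\hat\xi(\theta+2\pi)=\epsilon\,\hat\xi(\theta)$ for a fixed sign $\epsilon$.

We call a continuous function $g:\mathbb R\to\mathbb R$ a *section* if $g(\theta+2\pi)=\epsilon\,g(\theta)$. Zeros and sign changes of sections are counted on $S^1$. The product of two sections is a function on $S^1$, and so is $\hat\xi\otimes\hat\xi$.

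Each $u\in V^*$ defines a section $u\circ\hat\xi$, which we also denote by $u$. By convexity, it has at most $n-1$ zeros if $u\neq0$.

**Lemma 3.1.** *Let $u\in V^*$ be nonzero. If $u$ has $s$ zeros at which it changes sign and $j$ zeros at which it does not, then $s+2j\le n-1$.*

*Proof.* There are at most $n-1$ zeros, so the vectors $\hat\xi$ at these zeros are linearly independent. We can therefore choose $w\in V^*$ which, at each of the $j$ zeros without sign change, is nonzero and has sign opposite to that of $u$ nearby. For small $\delta>0$, the nonzero covector $u+\delta w$ has two zeros near each of these $j$ points. It also has a zero near each of the other $s$ points. ∎

**Lemma 3.2.** *Let $g$ be a section with finitely many zeros and at most $n-1$ sign changes. Then there is a nonzero $w\in V^*$ with $gw\ge0$ on $S^1$.*

*Proof.* Let $Z$ be the set of sign changes of $g$, and fix $p\notin Z$. For small $\delta$, the arc $J_\delta$ of length $\delta$ centered at $p$ is disjoint from $Z$. Add points of $J_\delta$ to $Z$ to obtain exactly $n-1$ points, and let $w_\delta$ be a unit covector vanishing at all of them.

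By Lemma 3.1, $w_\delta$ changes sign at each of these points and has no other zero. Hence $gw_\delta$ does not change sign on the connected set $S^1\setminus J_\delta$. After replacing $w_\delta$ by $-w_\delta$ if necessary, we have $gw_\delta\ge0$ there.

Let $w$ be a limit point of $w_\delta$ as $\delta\to0$. Then $w$ is a unit covector and $gw\ge0$ away from $p$, hence everywhere. ∎

### 3.2. The corank bound

Let $\nu$ be a finite positive measure of full support on $S^1$. For a continuous function $\phi:S^1\to\mathbb R$, define
$$T_\phi=\int_{S^1}\phi\;\hat\xi\otimes\hat\xi\,d\nu\ \in\ \mathrm{Sym}^2V,\qquad\text{so that}\qquad T_\phi(u,w)=\int\phi\,u\,w\,d\nu .$$

**Theorem 3.3.** *If $\phi$ has finitely many zeros and exactly $2k$ sign changes, then $T_\phi$ has corank at most $k$.*

*Proof.* Suppose the kernel of $T_\phi$ has dimension at least $k+1$. Choose $k$ of the points where $\phi$ changes sign. Vanishing at a point is one linear condition, so the kernel contains a nonzero $u$ which vanishes at all the chosen points.

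Let $s$ be the total number of sign changes of $u$. Let $j$ be the number of chosen points at which $u$ does not change sign. At each of the other $k-j$ chosen points both $\phi$ and $u$ change sign, so their product does not. The section $g=\phi u$ therefore has at most
$$s+2k-2(k-j)=s+2j$$
sign changes. By Lemma 3.1, this number is at most $n-1$.

Lemma 3.2 now gives $w\ne0$ with $\phi uw\ge0$. This function has finitely many zeros and $\nu$ has full support, so $T_\phi(u,w)>0$. This is impossible, since $u$ is in the kernel of $T_\phi$. ∎

## 4. Positive eigenmaps

In this section we prove Theorem 3. Fix a Hitchin representation $\rho$, with limit curve $\xi$, and a hyperbolic structure $\Sigma$.

### 4.1. Existence

The function
$$\beta_1(\gamma,y)=\log\|\rho(\gamma)\hat\xi(y)\|$$
is a Hölder cocycle. By Theorem 2.1 its periods are $\lambda_1(\gamma)$. The cocycle $\log|\gamma'(y)|$ has periods $-\ell_\Sigma(\gamma)$, where $\ell_\Sigma$ is the hyperbolic length.

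Set
$$c=\mathcal P(2F_1).$$
The cocycle $2\beta_1+c\log|\gamma'|$ has the same periods as the function $2F_1-c$, which has pressure zero. By Theorem 2.2 there is a probability measure $\nu$ of full support with
$$\frac{d\gamma^*\nu}{d\nu}(y)=|\gamma'(y)|^{c}\,\|\rho(\gamma)\hat\xi(y)\|^{2}. \tag{4.1}$$

Let $P_z(y)=(1-|z|^2)/|z-y|^2$ be the Poisson kernel. It satisfies
$$P_{\gamma z}(\gamma y)\,|\gamma'(y)|=P_z(y),\qquad \Delta_z P_z(y)^c=c(c-1)P_z(y)^c. \tag{4.2}$$
In the notation of Section 3.2, define
$$Q(z)=T_{P_z^c}=\int_{S^1}P_z(y)^c\;\hat\xi(y)\otimes\hat\xi(y)\,d\nu(y). \tag{4.3}$$

**Proposition 4.1.** *The map $Q$ is a real analytic positive eigenmap, with $\kappa=c(c-1)$.*

*Proof.* The kernel is real analytic in $z$, locally uniformly with respect to $y$. Hence $Q$ is real analytic, and $\Delta Q=c(c-1)Q$ by (4.2). A nonzero $u\in V^*$ has finitely many zeros on $S^1$, so $Q(z)(u,u)>0$.

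For equivariance, note that
$$\hat\xi(\gamma y)^{\otimes2}=\|\rho(\gamma)\hat\xi(y)\|^{-2}\big(\rho(\gamma)\hat\xi(y)\big)^{\otimes2}.$$
Changing variables and using (4.1) and (4.2), we obtain
$$Q(\gamma z)=\int P_{\gamma z}(\gamma y)^c\,\hat\xi(\gamma y)^{\otimes2}\,d\gamma^*\nu(y)=\int P_z(y)^c\big(\rho(\gamma)\hat\xi(y)\big)^{\otimes2}d\nu(y)=\rho(\gamma)\,Q(z).\qquad∎$$

### 4.2. Uniqueness

**Proposition 4.2.** *Any two positive eigenmaps for $(\Sigma,\rho)$ are proportional.*

*Proof.* Let $Q,Q'$ be positive eigenmaps with eigenvalues $\kappa,\kappa'$, labeled so that $\kappa\le\kappa'$. The smallest eigenvalue of $Q$ relative to $Q'$ is a positive continuous function on the compact surface $\Sigma$. Let $t$ be its minimum. Then $D=Q-tQ'$ is positive semidefinite everywhere, and it is degenerate at some point.

For $u\in V^*$, the function $D(u,u)$ is nonnegative and satisfies
$$\Delta D(u,u)=\kappa\,D(u,u)-t(\kappa'-\kappa)\,Q'(u,u)\ \le\ |\kappa|\,D(u,u).$$
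By the strong maximum principle, it is either positive everywhere or identically zero.

Thus the kernel of $D(z)$ does not depend on $z$. It is nonzero, and by equivariance it is $\Gamma$-invariant. Since $\rho$ is irreducible, $D=0$. ∎

### 4.3. The eigenvalue

**Proposition 4.3.** *We have $c\ge n$, with equality if and only if $\rho$ is the Fuchsian representation of $\Sigma$.*

*Proof.* Let $m$ be the Liouville probability measure on $T^1\Sigma$. It has entropy one, so Theorem 2.3 gives
$$\int(F_k-F_{k+1})\,dm\ge1\qquad\text{for }1\le k\le n-1. \tag{4.4}$$
We have $\lambda_1(\gamma^{-1})=-\lambda_n(\gamma)$, and $m$ is invariant under reversal of direction. By Livšic's theorem, $\int F_1\,dm=-\int F_n\,dm$. Therefore
$$c\ \ge\ 1+\int2F_1\,dm\ =\ 1+\sum_{k=1}^{n-1}\int(F_k-F_{k+1})\,dm\ \ge\ n .$$

Suppose $c=n$. Then equality holds in (4.4) for every $k$, so $m$ is the maximizing measure of $F_{k+1}-F_k$. It is also the maximizing measure of the constant function $-1$, and both functions have pressure zero. Hence $\lambda_k-\lambda_{k+1}=\ell_\Sigma$ for all $k$. So $\rho$ has the same marked spectral radii as the Fuchsian representation of $\Sigma$. These determine a Hitchin representation up to conjugacy in $\mathsf{PGL}(n,\mathbb R)$ [BCLS1].

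Conversely, for the Fuchsian representation we have $2\lambda_1=(n-1)\ell_\Sigma$, and so $c=\mathcal P(n-1)=n$. ∎

Since $\kappa=c(c-1)$, Propositions 4.1, 4.2 and 4.3 prove Theorem 3.

## 5. Regularity of the surface

In this section we apply Theorem 3.3 to the integral formula (4.3).

### 5.1. Proof of Theorem 4

The construction of Section 4 can be made in any disc model, and by Proposition 4.2 the result is the same up to scale. We may therefore assume $z=0$.

Write $y=e^{i\theta}$, and let $\mathcal T_k$ be the space of real trigonometric polynomials in $\theta$ of degree at most $k$. We have
$$P_z(y)^c=(1-|z|^2)^c\,(1-ze^{-i\theta})^{-c}\,(1-\bar ze^{i\theta})^{-c}.$$
It follows that every real derivative of $P_z^c$ at $z=0$, of order at most $k$, belongs to $\mathcal T_k$. Moreover,
$$\partial_z^{\,j}P_z^c\big|_{z=0}=c(c+1)\cdots(c+j-1)\,e^{-ij\theta},$$
and the coefficient is nonzero because $c>0$. So these derivatives span $\mathcal T_k$. Differentiating (4.3) under the integral gives
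$$O_k(0)=\{T_\phi\ :\ \phi\in\mathcal T_k\}.$$

A nonzero $\phi\in\mathcal T_k$ has at most $2k$ zeros. By Theorem 3.3, $T_\phi$ has corank at most $k$. For $k\le n-1$, this implies $T_\phi\ne0$. Hence $\phi\mapsto T_\phi$ is injective on $\mathcal T_k$, and $\dim O_k(0)=2k+1$. ∎

### 5.2. Proof of Theorem 1

Put $f=[Q]$. This map is real analytic and equivariant.

*Tangent vectors.* Let $v\in T_z\mathbb H^2$ be nonzero and let $t\in\mathbb R$. By Theorem 4, the space $O_1(z)$ has dimension three. Thus $dQ(v)-tQ(z)$ is a nonzero element of $O_1(z)$, and so it has corank at most one. By Section 2.1, $df(v)$ is regular. In particular, $f$ is an immersion.

*Chords.* Let $z\ne z'$ and $t\in\mathbb R$. Then
$$Q(z')-tQ(z)=T_\phi,\qquad \phi=P_{z'}^c-tP_z^c .$$
If $t\le0$, this form is positive definite. If $t>0$, the zeros of $\phi$ are the zeros of
$$\frac1{P_z}-\frac{t^{1/c}}{P_{z'}} .$$
The functions $1/P_z$ and $1/P_{z'}$ belong to $\mathcal T_1$, and they are not proportional. So $\phi$ has at most two zeros. By Theorem 3.3, $T_\phi$ has corank at most one. Hence $f(z)$ and $f(z')$ are in regular position, and in particular $f$ is injective.

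*The uniform bound.* Fix $k$. For a unit vector $v$ at $z$ and $r>0$, set
$$\Psi(v,r)=\frac1r\,d_k\big(f(z),f(\exp_z rv)\big).$$
This is a continuous function on $T^1\Sigma\times(0,\infty)$, and it is positive by the previous step.

Uniformly on compact sets of $v$, we have $Q(\exp_zrv)=Q(z)+r\,dQ(v)+O(r^2)$. Hence $\Psi$ extends continuously to $r=0$. Its value there is half the gap between the $k$-th and $(k+1)$-st eigenvalues of $dQ(v)$ relative to $Q(z)$, which is positive by the first step. By compactness, $\Psi$ has a positive lower bound on $T^1\Sigma\times[0,R]$ for every $R$.

By (2.1) and cocompactness, there is $b'$ such that $\Psi(v,r)\ge a-b'/r$. This is at least $a/2$ for large $r$. So $\Psi$ is bounded below by some $\varepsilon>0$.

Finally, $d_k$ is at most a constant times the Riemannian distance of $\mathbb X_n$. Thus $f$ is proper, and a proper injective immersion is an embedding. ∎

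### 5.3. Proof of Corollary 2

Represent a tangent plane of $f(\mathbb H^2)$ by two independent traceless symmetric matrices $A,B$. Its sectional curvature is nonpositive, and vanishes exactly when $[A,B]=0$.

If $A$ and $B$ commute, they can be diagonalized simultaneously. Some nonzero linear combination of them then has its first two diagonal entries equal. This combination is not regular, which contradicts Theorem 1.

So the curvature is negative at every point. It is a continuous function on the compact surface $\Sigma$, and the corollary follows. ∎

## 6. The mapping class group equivariant surface

In this section we recall why $\Lambda_\rho$ has a unique minimum, and deduce Corollary 5. With $m$ the Liouville probability measure of $\Sigma$, we have
$$\Lambda_\rho(\Sigma)=\int F_1\,dm=\frac12\int(F_1-F_n)\,dm .$$

By [BCLS2, Theorem 1.3], there is a geodesic current $\omega_\rho$ of full support whose intersection number with each closed curve $\gamma$ is $\lambda_1(\gamma)-\lambda_n(\gamma)$. Weighted closed curves are dense in the space of currents, and the intersection form is continuous and symmetric [Bo]. It follows that $\Lambda_\rho(\Sigma)$ equals the hyperbolic length $\ell_\Sigma(\omega_\rho)$, up to a positive factor depending only on the genus. The length of a filling current has a unique minimum on Teichmüller space, by the convexity argument of Kerckhoff [Ke], see [HS]. This minimum is $\Sigma_\rho$.

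*Proof of Corollary 5.* The function $\Lambda_\rho(\Sigma)$ is unchanged when $\rho$ is conjugated, and when a mapping class acts on both $\rho$ and $\Sigma$. By uniqueness of the minimum, $\rho\mapsto\Sigma_\rho$ is conjugation invariant and mapping class group equivariant. The equation $\Delta Q=\kappa Q$ is natural under both operations, so Proposition 4.2 gives the equivariance of $f=[Q]$.

Now let $\Gamma'\subset\Gamma$ be a normal subgroup of finite index, and let $\rho'$ be the restriction of $\rho$. The deck group $\Gamma/\Gamma'$ preserves $\Lambda_{\rho'}$, so it fixes $\Sigma_{\rho'}$. Hence $\Sigma_{\rho'}$ is the lift of a hyperbolic structure on $S$. Lyapunov exponents do not change under finite covers, so this structure minimizes $\Lambda_\rho$ and equals $\Sigma_\rho$.

The positive eigenmap for $(\Sigma_\rho,\rho)$ is also a positive eigenmap for $(\Sigma_{\rho'},\rho')$. By uniqueness, the two surfaces agree. For an arbitrary subgroup of finite index, compare both surfaces with that of a finite index normal subgroup contained in it. ∎

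## References

[AC] D. Alessandrini and B. Collier, *The geometry of maximal components of the PSp(4,ℝ) character variety*, Geom. Topol. 23 (2019).

[Bo] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).

[BCLS1] M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, *The pressure metric for Anosov representations*, Geom. Funct. Anal. 25 (2015).

[BCLS2] M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, *Simple root flows for Hitchin representations*, arXiv:1708.01675.

[BDL] S. Bronstein, C. Davalo and Q. Li, *Anosov representations from cyclic Higgs bundles*, arXiv:2611.14302.

[CTT] B. Collier, N. Tholozan and J. Toulisse, *The geometry of maximal representations of surface groups into SO₀(2,n)*, Duke Math. J. 168 (2019).

[DL] S. Dai and Q. Li, *Minimal surfaces for Hitchin representations*, J. Differential Geom. 112 (2019).

[Da] C. Davalo, *Nearly geodesic immersions and domains of discontinuity*, arXiv preprint (2023).

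[GK] F. Gantmacher and M. Krein, *Oscillation matrices and kernels and small vibrations of mechanical systems*, AMS Chelsea, 2002.

[Go] N. Gourmelon, *Adapted metrics for dominated splittings*, Ergodic Theory Dynam. Systems 27 (2007).

[GGKW] F. Guéritaud, O. Guichard, F. Kassel and A. Wienhard, *Anosov representations and proper actions*, Geom. Topol. 21 (2017).

[HS] S. Hensel and J. Sapir, *A projection from filling currents to Teichmüller space*, Proc. Amer. Math. Soc. 151 (2023).

[Hi] N. Hitchin, *Lie groups and Teichmüller space*, Topology 31 (1992).

[KS] S. Karlin and W. Studden, *Tchebycheff systems: with applications in analysis and statistics*, Interscience, 1966.

[Ke] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).

[La1] F. Labourie, *Anosov flows, surface groups and curves in projective space*, Invent. Math. 165 (2006).

[La2] F. Labourie, *Cross ratios, Anosov representations and the energy functional on Teichmüller space*, Ann. Sci. Éc. Norm. Supér. 41 (2008).

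[La3] F. Labourie, *Cyclic surfaces and Hitchin components in rank 2*, Ann. of Math. 185 (2017).

[Le] F. Ledrappier, *Structure au bord des variétés à courbure négative*, Sémin. Théor. Spectr. Géom. 13 (1994–1995).

[Lo] J. Loftin, *Affine spheres and convex ℝPⁿ-manifolds*, Amer. J. Math. 123 (2001).

[Ma] V. Marković, *Non-uniqueness of minimal surfaces in a product of closed Riemann surfaces*, Geom. Funct. Anal. 32 (2022).

[NS] F. Naud and P. Spilioti, *On the spectrum of twisted Laplacians and the Teichmüller representation*, arXiv preprint (2022).

[PS] R. Potrie and A. Sambarino, *Eigenvalues and entropy of a Hitchin representation*, Invent. Math. 209 (2017).

[SS] N. Sagman and P. Smillie, *Unstable minimal surfaces in symmetric spaces of non-compact type*, arXiv:2208.04885.
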